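# Coulomb branch integrals vs. IIB supergravity free energy for general 5-brane junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the sphere free energy of the warped AdS$_6$ solutions of type IIB supergravity from the Coulomb branch of the dual 5d SCFTs, for any number of poles. Both sides are governed by the Monge–Ampère equation on the toric polygon. For every polygon scaled by $N$, with or without a gauge theory description, we prove that the Coulomb branch integral of the Calabi–Yau effective action reproduces the $N^4$ supergravity result up to $O(N^2\ln N)$. For every polygon that defines a linear quiver, with arbitrary unbalanced nodes and Chern–Simons terms, we prove that the zero-instanton localization integral reproduces it too, with a positive excess of order exactly $N^3$. No saddle point approximation is assumed.

## I. Introduction

Junctions of $(p,q)$ 5-branes define a large class of five-dimensional superconformal field theories (SCFTs) [1–3]. Each is labeled by a convex lattice polygon, and only special polygons admit a deformation to a gauge theory. The proposed holographic duals are type IIB solutions in which AdS$_6\times$S$^2$ is warped over the upper half plane, with one pole for each stack of external 5-branes [4,5].

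The free energy of these solutions was computed by Gutperle, Marasinou, Trivella and Uhlemann [6]. They found quartic scaling with the charges, checked agreement with the entanglement entropy in examples, and proposed their results as a target for field theory. Fluder and Uhlemann [7] proved the agreement with the entanglement entropy in general and gave a formula in terms of trilogarithms.

The field theory side is less complete. The $T_N$ and $+_{N,M}$ theories were matched numerically in [8]. Uhlemann [9] turned the large-$N$ saddle point equations of long quivers into an electrostatics problem, and solved it for balanced quivers and for a few unbalanced examples [9,10]. Balanced quivers were matched to supergravity in general in [11]. To our knowledge there is no derivation for general unbalanced quivers, none for general non-Lagrangian junctions, and no bound on the corrections.

In this paper we treat all polygons at once. Let $P$ be a convex lattice polygon and $u_P$ the convex solution of

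$$\det D^2u_P=1\ \text{ in }P,\qquad u_P=0\ \text{ on }\partial P. \tag{1}$$

For a sphere with squashing parameters $\omega_i>0$, set $\gamma=(\omega_1+\omega_2+\omega_3)/2$, $\Pi=\omega_1\omega_2\omega_3$ and

$$F_0=-\frac{4\pi\gamma^3}{3\Pi}\,N^4\int_P|u_P|. \tag{2}$$

We first show that, on the round sphere, $F_0$ is the free energy of any regular supergravity solution with polygon $NP$. Its dependence on the $\omega_i$ is the known holographic one [12]. Our main results are the following two statements for $N\to\infty$.

* For **every** $P$, the Coulomb branch integral defined in (12) satisfies
$$F_{\rm geo}=F_0+O(N^2\ln N). \tag{3}$$
* For **every** $P$ that defines a linear quiver, the zero-instanton localization integral (17) satisfies
$$cN^3\le F_{\rm pert}-F_0\le CN^3. \tag{4}$$

Throughout, $c$ and $C$ denote positive constants that depend only on $P$ and the $\omega_i$.

Both statements are proved for finite-dimensional integrals. Identifying these integrals with the SCFT partition function at leading order requires the usual assumption that the omitted BPS and instanton factors are subleading. We do not prove that assumption.

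Sec. II rewrites the supergravity solutions on the polygon. Sec. III proves (3). Sec. IV proves (4) and extends it to Wilson loops. Sec. V discusses the origin of the $N^3$ term, and two appendices contain technical estimates.

## II. Type IIB solutions and the toric polygon

### A. Review

In the normalization of [7], the solutions are defined by two holomorphic functions on the upper half plane $\Sigma$,

$$\mathcal A_\pm=\tfrac34\alpha'(\pm\mathcal Q+i\mathcal P),\qquad (\mathcal P,\mathcal Q)=(\mathcal P^0,\mathcal Q^0)+\sum_{\ell=1}^L(p_\ell,q_\ell)\ln(w-r_\ell).$$

Here $\mathcal P^0,\mathcal Q^0$ and the poles $r_\ell$ are real, and $(p_\ell,q_\ell)$ are the 5-brane charges, with $(1,0)$ a D5-brane. The poles are ordered as the branes are around the junction. The vectors $(q_\ell,p_\ell)$ are therefore the consecutive edges of a convex polygon, called $P$ in this section. Define

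$$\kappa^2=|\partial_w\mathcal A_-|^2-|\partial_w\mathcal A_+|^2,\qquad \mathcal G=|\mathcal A_+|^2-|\mathcal A_-|^2+\mathcal B+\bar{\mathcal B},\qquad d\mathcal B=\mathcal A_+d\mathcal A_--\mathcal A_-d\mathcal A_+ .$$

For a regular solution, $\kappa^2$ and $\mathcal G$ are positive in $\Sigma$, and $\mathcal G\to0$ on $\partial\Sigma$, including at the poles. The free energy is [6,7]

$$F_{\rm sugra}=-\frac{4}{9\pi^3\alpha'^4}\int_\Sigma d^2w\,\kappa^2\mathcal G. \tag{5}$$

### B. The free energy as an integral over the polygon

Consider the map $(t,s)=(\operatorname{Im}\mathcal Q,\operatorname{Im}\mathcal P)/\pi$. It is the average of the vertices of $P$, weighted by the harmonic measures of the $L$ boundary segments. As $w\to\partial\Sigma$, at most two adjacent weights survive, so the map is proper from $\Sigma$ to the interior of $P$. Direct substitution gives

$$\kappa^2d^2w=\tfrac94\pi^2\alpha'^2\,|dt\wedge ds|,\qquad d\mathcal G=\tfrac92\pi\alpha'^2\left(\operatorname{Re}\mathcal P\,dt-\operatorname{Re}\mathcal Q\,ds\right).$$

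The map is thus a proper local diffeomorphism onto a simply connected domain, and hence a diffeomorphism.

Set $u=-2\mathcal G/(9\pi^2\alpha'^2)$, so that $\nabla u=(-\operatorname{Re}\mathcal P,\operatorname{Re}\mathcal Q)/\pi$. The real part of $d\mathcal Q\wedge d\mathcal P=0$ states that $\det D^2u=1$. Since $u$ is negative inside $P$ and zero on the boundary, it has an interior minimum. Its Hessian is therefore positive there, and by continuity everywhere. We conclude that

$$\mathcal G=-\tfrac92\pi^2\alpha'^2\,u_P,\qquad F_{\rm sugra}=-\frac{9\pi}{2}\int_P|u_P|. \tag{6}$$

As $u_{NP}(y)=N^2u_P(y/N)$, this is (2) with $\omega_i=1$. The same relation between harmonic functions and the Monge–Ampère equation is familiar from dimer models and Harnack curves [13]. Points of $\Sigma$ were first associated with faces of the web in [10].

### C. Triangles and boundary behavior

From now on we use only (1) and the following standard facts [14]. On any bounded convex planar domain, (1) has a unique convex solution. It is continuous up to the boundary, smooth and strictly convex inside, and $P\subset P'$ implies $u_{P'}\le u_P$ on $P$.

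For a triangle $T$ with barycentric coordinates $b_i$, the solution is the lozenge tiling entropy [15],

$$u_T=\frac{2|T|}{\pi^2}\sum_{i=1}^3\int_0^{\pi b_i}\ln(2\sin\vartheta)\,d\vartheta. \tag{7}$$

Integration gives $F_{\rm sugra}=-27\zeta(3)(2|T|)^2/8\pi^2$, which is the 3-pole result of [6].

We will work with

$$g=\gamma\,u_{NP},\qquad \det D^2g=\gamma^2,\qquad \Pi F_0=-\tfrac{4\pi}{3}\gamma^2\int|g|. \tag{8}$$

Comparing with (7) gives three properties of $g$.

* **(a)** $|g|\le CN\,d\ln(CN/d)$, where $d$ is the distance to the boundary. Use a triangle that contains $P$ and has a side along a given edge.
* **(b)** The inward derivative of $g$ is $-\infty$ at every interior point of an edge. Use a triangle inside $P$ that shares the edge.
* **(c)** $|g(y)|\le CN|y-v|$ for each vertex $v$. Use a triangle that contains $P$ and shares the corner.

## III. Coulomb branch integral for general junctions

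### A. The effective action

Assign a parameter $\varphi_m$ to each of the $O(N^2)$ interior lattice points of $NP$, and set $\varphi_m=0$ on the boundary. The Coulomb branch $\mathcal K$, with all its phases, is the cone of those $\varphi$ for which some convex function takes the values $-\varphi_m$. Let $f$ be the largest such function. It is piecewise linear and vanishes on the boundary. The brane web is the corner locus of its Legendre transform $f^*(\xi)=\max_m(m\cdot\xi+\varphi_m)$.

The derivative of the prepotential with respect to $\varphi_m$ is the area of the corresponding face of the web [3]. With $\sigma(\xi)=\max_m m\cdot\xi$, this means

$$\mathcal F(f)=\int_{\mathbb R^2}(f^*-\sigma)\,d^2\xi. \tag{9}$$

Choose a unimodular triangulation on which $f$ is piecewise linear, and let $v_m$ be the valence of $m$. The compact divisor $S_m$ of the Calabi–Yau threefold has $c_2\cdot S_m=2v_m-12$. Since $\int|f|=\sum v_m\varphi_m/6$, the gravitational Chern–Simons term is

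$$\mathcal C=-c_2\cdot\sum_m\varphi_mS_m=12\Big(\sum_m\varphi_m-\int|f|\Big). \tag{10}$$

The one-loop determinants of vector multiplets and hypermultiplets on the sphere behave at large argument as [9]

$$F_V\approx\frac\pi6|x|^3-\pi\Big(\frac{\gamma^2}{2}-\frac{\sum\omega_i^2}{24}\Big)|x|,\qquad F_H\approx-\frac\pi6|x|^3-\pi\frac{\sum\omega_i^2}{24}|x|.$$

In a gauge theory phase, summing these over roots and weights and adding the classical Chern–Simons terms gives

$$\Pi S_{\rm geo}=2\pi\mathcal F-2\pi\gamma^2\sum_m\varphi_m+\frac{\pi}{24}\Big(\sum_i\omega_i^2\Big)\mathcal C. \tag{11}$$

The three terms encode the gauge, R-symmetry and gravitational Chern–Simons levels. They make sense in every phase and for every polygon. We therefore define

$$F_{\rm geo}=-\ln\int_{\mathcal K}d\varphi\;e^{-S_{\rm geo}}. \tag{12}$$

Coulomb branch representations of the full partition function, which also contain a product over BPS states, were proposed in [16,17].

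### B. Lower bound on the action

Let $d_\ell$ be the lattice distance to the $\ell$-th edge, and let $\Lambda=\max_{m,\ell}\varphi_m/d_\ell(m)$, with $m$ interior. Then $|f|\le\Lambda d_\ell$ for all $\ell$.

The function $|f|$ is concave. Hence $\varphi_m$ is at least the average of $|f|$ over the unit square centered at $m$, and the bilinear interpolation of $\varphi$ is at most $|f|$. The squares that meet the boundary contribute $O(N\Lambda)$. These two comparisons give $\mathcal C=O(N\Lambda)$, and so

$$\Pi S_{\rm geo}=2\pi\mathcal W(f)+O(N\Lambda),\qquad \mathcal W(f)=\mathcal F(f)-\gamma^2\int|f|. \tag{13}$$

We minimize $\mathcal W$ by the standard duality argument for the Monge–Ampère equation. Let $y(\xi)$ maximize $\xi\cdot y-g(y)$, and define

$$B(\xi)=f^*(\xi)-\xi\cdot y(\xi)+f(y(\xi))\ge0 .$$

Then $f^*-g^*=B+(g-f)(y(\xi))$. The last term vanishes when $y(\xi)$ is on the boundary. Elsewhere $\xi=\nabla g(y)$ and $d^2\xi=\gamma^2d^2y$. Therefore

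$$\mathcal W(f)=\mathcal W(g)+\int B\,d^2\xi \tag{14}$$

for every continuous convex $f$ that vanishes on the boundary. Here $\mathcal F(g)$ is finite, because $g^*-\sigma$ is bounded and supported on a set of finite area.

Under $g\to zg$ the two terms of $\mathcal W$ scale as $z^3$ and $z$. Minimality at $z=1$ gives $3\mathcal F(g)=\gamma^2\int|g|$, and hence $2\pi\mathcal W(g)=\Pi F_0$.

It remains to control the error in (13). We claim that, for a suitable $C_0$,

$$\int B\,d^2\xi\ge c\,\Lambda^3/N\qquad\text{if }\Lambda\ge C_0N\ln N. \tag{15}$$

Choose lattice coordinates in which an edge that realizes $\Lambda$ contains the origin and $d_\ell=s$. Take $\xi=(\xi_1,-\xi_2)$ with $\Lambda/4\le\xi_2\le\Lambda/2$ and $|\xi_1|\le\epsilon\Lambda/N$, for a small fixed $\epsilon$. The lattice point that realizes $\Lambda$ gives $f^*(\xi)\ge\Lambda/2-C\epsilon\Lambda$.

Comparing $y(\xi)=(t,s)$ with the origin gives $\Lambda s/4\le C\epsilon\Lambda+|g(y)|$. If $s\ge1/8$, then (a) gives $|g(y)|\le\Lambda s/8$ for large $C_0$, which is a contradiction for small $\epsilon$. Thus $s<1/8$, so $f(y)\ge-\Lambda/8$ and $B\ge\Lambda/4$. The region of $\xi$ considered has area of order $\Lambda^2/N$, which proves (15).

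Combining (13)–(15), we have on all of $\mathcal K$

$$S_{\rm geo}\ge F_0-CN^2\ln N,$$

with an additional term $+c\Lambda^3/N$ when $\Lambda\ge C_0N\ln N$. Since $0\le\varphi_m\le CN\Lambda$, the integration over $O(N^2)$ variables costs a factor $e^{O(N^2\ln N)}$. Hence $F_{\rm geo}\ge F_0-CN^2\ln N$.

### C. Matching to supergravity

For the opposite bound take $\varphi_m=|g(m)|$. Then $f^*\le g^*$, so $\mathcal F(f)\le\mathcal F(g)$. By (a), $\Lambda\le CN\ln N$. The comparison with unit squares, applied to $g$, gives $\sum\varphi_m\ge\int|g|-CN^2\ln N$. Thus $S_{\rm geo}\le F_0+CN^2\ln N$ at this point.

Now consider the box

$$\varphi_m=|g(m)|+N^{-10}\Big(A-\frac{|m|^2}{N^2}+\delta_m\Big),\qquad|\delta_m|\le\frac1{3N^2}, \tag{16}$$

with $A$ a large constant. The paraboloid is strictly concave by a margin that exceeds the $\delta_m$, so the box lies in $\mathcal K$. Its volume is $e^{-O(N^2\ln N)}$. Since the faces have area $O(\Lambda^2)$, the action varies by $O(1)$ on it. Hence $F_{\rm geo}\le F_0+CN^2\ln N$, which completes the proof of (3).

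## IV. Localization for general linear quivers

### A. The matrix model

Suppose that every edge of $P$ is vertical or has integer slope. This covers all junctions of D5-branes with $(p,\pm1)$ 5-branes. Write $NP=\{0\le t\le M,\ b(t)\le s\le a(t)\}$ and $n=a-b$. At integer $t$ define

$$\beta_t^+=2a_t-a_{t+1}-a_{t-1},\qquad \beta^-_t=b_{t+1}+b_{t-1}-2b_t,\qquad \beta_t=\beta_t^++\beta_t^- .$$

The $\beta^\pm_t$ are non-negative and bounded, and they vanish except at vertices. The gauge theory is

$$[n_0]-SU(n_1)_{c_1}-\dots-SU(n_{M-1})_{c_{M-1}}-[n_M],\qquad c_t=\tfrac12(\beta_t^+-\beta_t^-).$$

Node $t$ has $2N_c-N_f=\beta_t$, so any node with $N_f+2|c_t|\le2N_c$ can occur. The five-pole junctions of [6] are one example.

The zero-instanton partition function [9,16,18] is $e^{-F_{\rm pert}}=\mathcal N\int d\lambda\,e^{-S}$, with $\ln\mathcal N=O(N^2\ln N)$ and

$$\Pi S=\sum_{t=1}^{M-1}\Big[\sum_{i\ne j}F_V(\lambda^t_i-\lambda^t_j)+\frac\pi3c_t\sum_i(\lambda_i^t)^3\Big]+\sum_{t=0}^{M-1}\sum_{i,j}F_H(\lambda_i^t-\lambda_j^{t+1}). \tag{17}$$

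Here $\sum_i\lambda^t_i=0$ and $\lambda^0=\lambda^M=0$. The functions $F_V$ and $F_H$ are now the exact logarithms of triple sine functions. Appendix A shows that

$$F_H=-\frac\pi6|x|^3*\nu,\qquad F_V=-F_H-\frac{\pi\gamma^2}{2}|x|*\nu+W. \tag{18}$$

In these formulas $\nu=\eta*\eta$, where $\eta$ is an even probability measure with exponential tails. The kernel $W$ obeys

$$W(x)\le C+\Pi\ln_+\frac1{|x|},\qquad \sum_{i\ne j}^nW(x_i-x_j)\ge-Cn\ln 2n. \tag{19}$$

We encode the eigenvalues in the functions

$$R_t(x)=b_tx+\sum_i(x-\lambda_i^t)_+,\qquad h_t=R_t-R^0_t,\qquad R^0=\max(ax,bx).$$

Each $h_t$ is non-negative, compactly supported and maximal at $x=0$, and it has **integer slopes**. Also $h_0=h_M=0$.

Let $K_t(x)=\beta_t^+x_++\beta_t^-(-x)_+$, and let $\Delta$ be the forward difference in $t$. Norms and brackets refer to $L^2(dx)$. Insert $\sum_i\delta_{\lambda_i^t}=n_t\delta_0+h_t''$ into (17), and integrate by parts using $(|x|^3)''''=12\delta_0$. This gives

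$$\begin{aligned}\Pi S={}&\pi\sum_t\|\eta*\Delta h_t\|^2+2\pi\sum_t\langle K_t*\nu,h_t\rangle-\frac{\pi\gamma^2}2\sum_{t,i,j}(|x|*\nu)(\lambda_i^t-\lambda_j^t)\\&+\sum_t\sum_{i\ne j}W(\lambda_i^t-\lambda_j^t)+O(N^2).\end{aligned} \tag{20}$$

The last three sums run over gauge nodes, and the $O(N^2)$ term is independent of $\lambda$.

We need one further identity. Let $R$ be convex, with $h=R-R^0$ decaying at infinity, and let $f$ be its Legendre transform on $[b,a]$. Then

$$\frac12\iint|x-x'|R''(x)R''(x')=\int(a-R')(R'-b)\,dx=2n\,h(0)-\|h'\|^2=2\int|f|\,ds. \tag{21}$$

### B. The continuum problem

For $H\ge0$ on the strip $[0,M]\times\mathbb R$, vanishing at $t=0$ and $t=M$, define

$$\mathcal S[H]=\iint\big[(\partial_tH)^2+\gamma^2(\partial_xH)^2\big]+2\sum_t\langle K_t,H(t,\cdot)\rangle-2\gamma^2\int n(t)H(t,0)\,dt .$$

Minimizing $\mathcal S$ is a thin obstacle problem, whose contact set corresponds to the conducting plates of [9]. We solve it for all polygons by the partial Legendre transform of $g$,

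$$R(t,x)=\max_s\,[xs-g(t,s)],\qquad h^*=R-R^0 .$$

The function $R$ is concave in $t$. Wherever the maximizing $s$ is interior, (8) gives

$$\varrho\equiv\partial_x^2R=1/\partial_s^2g>0,\qquad (\partial_t^2+\gamma^2\partial_x^2)R=0 .$$

Below, "harmonic" refers to this operator. By (b) and (c), the maximizer is interior except on certain slits. There is one slit for each vertex with $0<t<M$. It extends to $x=+\infty$ for an upper vertex and to $x=-\infty$ for a lower one, and $h^*=0$ on it.

Let $t_1<t_2$ be consecutive vertices of the upper boundary, end points included. Take $x\ge x_0N$ with $x_0$ large. There $h^*$ vanishes at $t_1$ and $t_2$, and is bounded, positive and harmonic in between. The first term of its sine series is positive, and it dominates once $x_0$ is large enough. With $\tau=\min(t-t_1,t_2-t)$ and $E=Ne^{-\pi x/(\gamma(t_2-t_1))}$, we obtain

$$h^*\asymp\tau E,\qquad-\partial_xh^*\asymp\frac{\tau E}N,\qquad\varrho\asymp\frac{\tau E}{N^2},\qquad|\partial_t\partial_xh^*|\le\frac{CE}N. \tag{22}$$

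Here $\asymp$ means bounded above and below up to constants, which are independent of $N$ by scaling. The same holds for $x\le-x_0N$ with the lower vertices. By concavity and (a), $\partial_th^*$ is locally bounded and grows at most logarithmically toward $t=0,M$. So $h^*$ has finite Dirichlet integral.

By concavity, $\partial_tR$ can only jump downward across a slit. Hence, as distributions,

$$-(\partial_t^2+\gamma^2\partial_x^2)h^*+\sum_{t'}K_{t'}\,\delta(t-t')-\gamma^2n\,\delta(x)=\chi ,$$

where $\chi\ge0$ is a measure supported where $h^*=0$. Expand $\mathcal S$ around $h^*$. The linear term is $2\int H\,d\chi\ge0$. For Lipschitz, exponentially decaying $H$ we therefore have

$$\mathcal S[H]\ge\mathcal S[h^*]+X,\qquad X=\iint\big(\partial_t(H-h^*)\big)^2. \tag{23}$$

Under $h^*\to zh^*(t,x/z)$, the terms of $\mathcal S$ containing $\gamma^2$ scale as $z$ and the others as $z^3$. By (21) the former add up to $-2\gamma^2\int|g|$. Minimality at $z=1$ then gives

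$$\pi\mathcal S[h^*]=-\tfrac{4\pi}3\gamma^2\int|g|=\Pi F_0. \tag{24}$$

### C. Lower bound on the free energy

Take an arbitrary configuration of eigenvalues. For $0<t<M$ set

$$H_t=\eta*R_t-R_t^0=\eta*h_t+n_t\theta,\qquad\theta=\eta*x_+-x_+\ge0 .$$

Set $H_0=H_M=0$ and interpolate linearly in $t$. Jensen's inequality gives $H_t\ge h_t$ and $K_t*\eta\ge K_t$. Let

$$\mathcal E=\sum_t\beta_tH_t(0)+NH_1(0)+NH_{M-1}(0).$$

We compare the terms of (20) with $\mathcal S[H]$.

* Summation by parts gives $\sum\|\eta*\Delta h_t\|^2\ge\sum\|\Delta H_t\|^2-C\mathcal E-CN^2$. Moreover $\sum\|\Delta H_t\|^2=\iint(\partial_tH)^2$.
* We have $\langle K_t*\nu,h_t\rangle\ge\langle K_t,\eta*h_t\rangle\ge\langle K_t,H_t\rangle-CN\beta_t$.
* By (21), the third term equals $\pi\gamma^2\sum_t(\|H_t'\|^2-2n_tH_t(0))$. Convexity gives $\sum\|H_t'\|^2\ge\iint(\partial_xH)^2$, and $\int nH(t,0)\,dt=\sum(n_t-\beta_t/6)H_t(0)$.
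* By (19), the $W$ term is at least $-CN^2\ln N$.

Together these give $\Pi S\ge\pi\mathcal S[H]-C\mathcal E-CN^2\ln N$.

The difference $v=H-h^*$ is $CN$-Lipschitz in $x$ and obeys $\|v(t,\cdot)\|^2\le\min(t,M-t)X$. Hence

$$\sup_x|v(t,x)|^3\le CN\min(t,M-t)\,X. \tag{25}$$

By (a), $h^*(t,0)\le CN^2$ for all $t$, and $h^*(t,0)\le CN\ln N$ for $t=1,M-1$. It follows that

$$\mathcal E\le CN^2\ln N+CN^{4/3}X^{1/3}\le\epsilon X+C_\epsilon N^2\ln N$$

for any $\epsilon>0$. Using (23) and (24), we arrive at

$$S\ge F_0+cX-CN^2\ln N. \tag{26}$$

We now show that integrality of the slopes forces

$$X\ge cN^3 \tag{27}$$

for all configurations at large $N$. Suppose that $X=o(N^3)$ along a sequence, and fix a compact interval $J\subset(x_0,\infty)$.

By the sine series, $h^*(2,N\xi)/N$ converges on $J$ to a smooth function $h_\infty$ with $h_\infty''>0$. Since $\|v(2,\cdot)\|^2\le2X$, the functions $H_2(N\xi)/N$ converge to $h_\infty$ in $L^2(J)$. Also $\int|H_2-h_2|\,dx=n_2\int\theta=O(N)$, so $h_2(N\xi)/N\to h_\infty$ in $L^1(J)$. These functions are convex on $J$, so their derivatives converge almost everywhere. But the derivatives are integers, while $h_\infty'$ is continuous and strictly increasing. This contradiction proves (27).

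Finally, $|\lambda_i^t|^3\le3\|H_t\|^2\le C(N^5+NX)$. Thus $\int d\lambda\,e^{-cX/2}\le e^{CN^2\ln N}$. We use half of the term $cX$ in (26) for this integral and apply (27) to the other half. The result is $F_{\rm pert}\ge F_0+cN^3$.

### D. Upper bound on the free energy

At node $t$ choose the eigenvalues $g(t,s+1)-g(t,s)$, for integer $s$ with $b_t\le s<a_t$. They sum to zero. The corresponding $R_t$ is the maximum of $xs-g(t,s)$ over integer $s$, so

$$h_t=h^*(t,\cdot)-e_t,\qquad e_t\ge0 .$$

In (20) we use $\|\eta*\Delta h_t\|\le\|\Delta h_t\|$ and $|x|*\nu\ge|x|$, together with $\sum_t\langle K_t*\nu-K_t,h_t\rangle=O(N^2)$.

By (21) and sec. III C, the third term of (20) is at most $-2\pi\gamma^2\int|g|+CN^2\ln N$. The first two terms are at most $\pi Q(h)+O(N^2)$, where $Q(h)=\sum\|\Delta h_t\|^2+2\sum\langle K_t,h_t\rangle$. Expanding,

$$Q(h)=Q(h^*)-2\sum_t\big\langle e_t,\,2R(t,\cdot)-R(t+1,\cdot)-R(t-1,\cdot)\big\rangle+\sum_t\|\Delta e_t\|^2 .$$

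The middle term is non-positive, since $R$ is concave in $t$. By Cauchy–Schwarz, $Q(h^*)$ is at most its continuum counterpart in $\mathcal S[h^*]$. Appendix B proves

$$\sum_t\|\Delta e_t\|^2\le CN^3. \tag{28}$$

So (20) without the $W$ term is at most $\Pi F_0+CN^3$.

Now vary the eigenvalues $\varphi_{(t,s)}-\varphi_{(t,s+1)}$ over the box (16). The terms just estimated change by $O(1)$, and distinct eigenvalues at a node stay at least $cN^{-12}$ apart. The constant in the upper bound (19) contributes $O(N^3)$. Each pair at distance less than one contributes a further $O(\ln N)$.

To count these pairs, let $\tau$ be the distance from $t$ to the nearest column containing a vertex. The function $\varrho$ is positive and harmonic between such columns, and $\int\varrho\,dx\le CN$. The mean value property gives $\varrho\le CN/\tau$.

The intervals $[\partial_sg(t,s),\partial_sg(t,s+1)]$ have unit $\varrho$-mass, and each contains one unperturbed eigenvalue. So node $t$ has at most $CN^2/(1+\tau)$ close pairs, and there are $O(N^2\ln N)$ in total. Thus $S\le F_0+CN^3$ on a set of volume $e^{-O(N^2\ln N)}$. This completes the proof of (4).

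### E. Quiver tails and Wilson loops

If $n_1=1$, as for $T_N$, the quiver begins with $SU(1)-SU(2)$. The standard description $[2]-SU(2)$ then has one more flavor than (17). The bounds (4) hold with this flavor included.

Indeed, let $\pm\phi$ be the $SU(2)$ eigenvalues. The extra term in $\Pi S$ is $2F_H(\phi)=-\frac\pi3\phi^3+O(1+\phi)$. It is negative, so the upper bound is unaffected. In the lower bound, replace $H_1$ by $H_2/2$. This lowers $\pi\mathcal S[H]$ by

$$\tfrac\pi2\|\eta*h_2\|^2+O(1+\phi)=\tfrac\pi3\phi^3+O(1+\phi),$$

which compensates the extra term. The remainder $O(\phi)$ is absorbed by (25), because $\phi\le H_2(0)$. The other end of the quiver is treated in the same way.

The estimates also determine antisymmetric Wilson loops in the matrix model. On the round sphere the $\wedge^k$ loop at node $t$ equals $e^{2\pi\varphi_m+O(N)}$. Here $m=(t,a_t-k)$, and $\varphi_m$ is the sum of the $k$ largest eigenvalues.

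The Legendre transform preserves uniform distances. So (25), (27) and $|H_t-h_t|\le CN$ give

$$\big|\varphi_m-|g(m)|\big|\le C(N^2X)^{1/3}.$$

By (26) and (4), the probability that $X\ge Y$ is at most $e^{CN^3-cY}$. Therefore, for all the quivers above,

$$\ln\langle W^{(t)}_{\wedge^k}\rangle=3\pi|u_{NP}(m)|+O(N^{5/3})=\frac{2\,\mathcal G}{3\pi\alpha'^2}+O(N^{5/3}), \tag{29}$$

where $\mathcal G$ is evaluated at the point of $\Sigma$ that maps to $m$. This extends the match with probe D3-branes that was obtained for four families in [10].

## V. Discussion

The supergravity free energy of [6,7] follows from the Coulomb branch for all 5-brane junctions, through a single equation. The cubic prepotential is the Monge–Ampère energy of the polygon, the R-symmetry Chern–Simons term provides a constant source, and the minimizer is proportional to the supergravity function $\mathcal G$. The pole positions never have to be computed.

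The two error terms are also informative. By (4), the zero-instanton free energy has a positive correction of order $N^3$ for every quiver in this class. The sign agrees with the numerical fit $-F\approx0.4112N^4-0.257N^3+\dots$ for $T_N$ reported in [8]. By (3), no such term appears when all geometric phases are included.

The proof of (27) shows where a difference arises. Next to the end of the quiver, the gauge theory forces the web to consist of finitely many horizontal D5-branes in each column, which cannot follow the smooth minimizer. General triangulations have no such restriction. This suggests that instanton particles, whose flops lead out of the gauge theory phases, contribute at order $N^3$ and cancel the excess. Establishing this for the full partition function would require control of the instanton sum.

It would also be interesting to include 7-branes, for which the polygon should be replaced by an affine surface with singularities, and mass deformations, which correspond to non-zero boundary values in (1).

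## Appendix A: One-loop determinants

In terms of the triple sine function $S_3$, one has [9]

$$F_H=\Pi\ln S_3(\gamma+ix),\qquad F_V=-\tfrac12\Pi\ln\big[S_3(ix)S_3(-ix)\big].$$

In the integral representation of $\ln S_3$, given in eq. (2.8) of [9], the Bernoulli polynomial cancels the half residue at the origin. What remains are the finite-part integrals

$$F_H=-{\rm fp}\!\int\frac{dk}{k^4}e^{ikx}\hat\nu(k),\qquad F_V={\rm fp}\!\int\frac{dk}{k^4}e^{ikx}\cosh(\gamma k)\,\hat\nu(k),\qquad\hat\nu=\prod_i\frac{\omega_ik/2}{\sinh(\omega_ik/2)} .$$

We have $\hat\nu^{1/2}=\prod_{i,n}(1+\omega_i^2k^2/4\pi^2n^2)^{-1/2}$. Each factor is the characteristic function of a difference of two Gamma variables. So $\hat\nu^{1/2}$ is the characteristic function of an even probability measure $\eta$. It is analytic in a strip, so $\eta$ has exponential tails.

Using ${\rm fp}\int e^{ikx}k^{-4}dk=\pi|x|^3/6$ and ${\rm fp}\int e^{ikx}k^{-2}dk=-\pi|x|$, we obtain (18) with

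$$W(x)=\int dk\,e^{ikx}w(k),\qquad w=\big(\cosh\gamma k-1-\tfrac12\gamma^2k^2\big)\frac{\hat\nu}{k^4}\ge0 .$$

The difference $w-\Pi(1-e^{-|k|})/(2|k|)$ is bounded and decays exponentially. Hence $W-\frac\Pi2\ln(1+x^{-2})$ is bounded, which gives the first inequality in (19).

For the second we regularize the kernel, as is usual for log gases. Define $W_\epsilon$ by replacing $w$ with $we^{-\epsilon|k|}$, for $0<\epsilon\le1$. It is positive definite, and its logarithmic part is

$$\frac\Pi2\ln\frac{x^2+(1+\epsilon)^2}{x^2+\epsilon^2}.$$

Thus $W\ge W_\epsilon-C\epsilon$ and $W_\epsilon(0)\le C\ln(2/\epsilon)$. It follows that $\sum_{i\ne j}W\ge-nW_\epsilon(0)-C\epsilon n^2$. Setting $\epsilon=1/n$ gives (19).

## Appendix B: The rounding error

We prove (28). Fix a large constant $x_1>x_0$, and then a large constant $\tau_0$.

**The region $|x|\le x_1N$.** The real and integer maximizers of $xs-g(t,s)$ differ by less than one. So $e_t$ is 1-Lipschitz, and it vanishes wherever $\partial_xR$ is an integer.

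Let $\tau$ be the distance to the nearest column containing a vertex. Harnack's inequality and scaling give $\varrho\ge c\tau/N$ for $|x|\le2x_1N$. For $\tau\ge\tau_0$, every $x$ in the region is then within $CN/\tau$ of a zero of $e_t$. Hence $e_t\le CN/\tau$.

For $\tau<\tau_0$, (22) gives $e_t\le h^*\le CN$ at one of the points $x=\pm x_1N$. The Lipschitz bound then gives $e_t\le CN$ throughout the region. The total contribution to (28) is at most $CN^3\sum_t(1+\tau)^{-2}\le CN^3$.

**The region $x\ge x_1N$.** Now let $\tau$ be as in (22). For the $O(1)$ steps within $\tau_0$ of an upper vertex, we use $0\le e_t\le h^*\le CE$. These contribute $O(N^3)$.

For the other steps we interpolate to real $t$. Let $G(t,j)=|g(t,a(t)-j)|$. Then $h^*=\max_j(G-jx)$, with maximizer $j(t,x)=-\partial_xh^*$. Define $h$ as the maximum over integers, attained at $j'$, and let $e=h^*-h$. By concavity, $|j-j'|<1$.

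By (22), $j(t,x_0N)\ge j(t,x)+1$. So $j'=j(t,x')$ for some $x'\in[x_0N,\infty]$. The envelope theorem gives $\partial_th(t,x)=\partial_tG(t,j')=\partial_th^*(t,x')$ almost everywhere. Using (22) again,

$$|\partial_te|\le\Big|\int_x^{x'}|\partial_t\partial_xh^*|\Big|\le\frac{CN}\tau\Big|\int_x^{x'}\varrho\Big|=\frac{CN}{\tau}|j-j'| .$$

For any $x''\ge0$ we have $G(t,1)\le h^*(t,x'')+x''$. Choosing $x''=CN\ln\tau$ shows that $G(t,1)\le CN\ln\tau$. Beyond this value of $x$ we have $j'=0$ and $|j-j'|\le C\tau E/N$. Therefore

$$\int(\partial_te)^2dx\le CN^3\tau^{-2}\ln\tau .$$

Since $\|\Delta e_t\|^2\le\int_t^{t+1}\|\partial_te\|^2$, the sum over $t$ is $O(N^3)$. The region $x\le-x_1N$ is treated identically, using the lower boundary. This proves (28).
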